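# Semiorthogonal rigidity of Quot schemes on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the derived category of the derived Quot scheme of $n\ge 2$ points of a vector bundle on a smooth surface. We show that in any semiorthogonal decomposition compatible with supports over the symmetric product, exactly one component has full support. On an affine surface this holds for every semiorthogonal decomposition. Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia have proposed that the rank $r$-to-$1$ factorisation of the cohomology of Quot schemes should lift to a decomposition into products of Hilbert schemes, possibly after derived enhancement. We prove that for $n,r\geq 2$ no such decomposition compatible with supports exists, for any surface, bundle or enhancement. We remove the support condition for the classical schemes, and for the standard derived schemes when the surface is affine or $n,r\ge4$.

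## 1. Introduction

### 1.1. Overview

Let $\mathscr E$ be a locally free sheaf of rank $r$ on a smooth connected quasi-projective complex surface $S$. The scheme $Q=\operatorname{Quot}^n(\mathscr E)$ of length $n$ quotients of $\mathscr E$ has a projective Quot-to-Chow morphism
$$\pi\colon Q\to \Sigma=\operatorname{Sym}^nS .$$
For a tuple $\nu=(n_1,\dots,n_r)$ of nonnegative integers with sum $n$, the smooth variety
$$H_\nu=\operatorname{Hilb}^{n_1}S\times\dots\times\operatorname{Hilb}^{n_r}S$$
is also projective over $\Sigma$, and $\chi(Q)=\sum_\nu\chi(H_\nu)$.

Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia recently determined the mixed Hodge structure of $Q$, and refined this identity to a rank $r$-to-$1$ factorisation of Hodge–Deligne series. They propose [JKMRS, §1.2] that it should be categorified by a semiorthogonal decomposition
$$\mathrm D^b(Q)=\bigl\langle\, \mathrm D^b(H_\nu)\ :\ n_1+\dots+n_r=n\,\bigr\rangle, \tag{1.1}$$
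possibly after replacing $Q$ and $H_\nu$ by derived enhancements. The proposal is correct for $n=1$, and its analogue for curves is a theorem of Toda [To1]. Our purpose is to show that it fails on surfaces when $n,r\ge2$.

For a complex $F$ on $Q$, on $H_\nu$, or on an enhancement of either, let $\sigma(F)\subset\Sigma$ be the image of its support.

**Definition 1.1.** A semiorthogonal decomposition is *local* if the components $F_i$ of every object $F$ satisfy $\sigma(F_i)\subset\sigma(F)$. A subcategory is *dominant* if it contains an object with $\sigma(F)=\Sigma$.

Given enhancements $\mathcal Q$ and $\mathcal H_\nu$, a *factorisation* is a decomposition (1.1), in any order, given by fully faithful exact $\mathbb C$-linear functors $\Phi_\nu\colon \mathrm D^b(\mathcal H_\nu)\to\mathrm D^b(\mathcal Q)$. It is *local* if $\sigma(\Phi_\nu G)\subset\sigma(G)$ for all $G$.

Every Fourier–Mukai functor whose kernel is set-theoretically supported on $H_\nu\times_\Sigma Q$ satisfies the last condition. In particular, so do functors built from Hall products and Hecke correspondences.

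### 1.2. Main results

Let $\mathbf Q$ and $\mathbf H_\nu$ be the standard quasi-smooth enhancements, recalled in Section 2.1. The general fibre of $\pi$ is $(\mathbb P^{r-1})^n$, which has many semiorthogonal decompositions. Our first theorem says that none of the nontrivial ones extends to $\mathbf Q$.

**Theorem A.** *Let $n\ge2$. Every local semiorthogonal decomposition of $\mathrm D^b(\mathbf Q)$ has exactly one dominant component. If $S$ is affine, every semiorthogonal decomposition of $\mathrm D^b(\mathbf Q)$ is local.*

The bound on $n$ is sharp: for $n=1$ the projective bundle formula gives $r$ dominant components.

Theorem A allows arbitrary components but fixes the derived structure. The next result fixes the shape of the components and allows arbitrary derived structures.

**Theorem B.** *Let $n,r\ge2$. There is no local factorisation, for any choice of derived enhancements of $Q$ and of the $H_\nu$.*

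Finally we consider abstract equivalences, with no condition on supports.

**Theorem C.** *Let $n,r\ge 2$.*

1. *The category $\mathrm D^b(Q)$ has no semiorthogonal decomposition into derived categories of smooth varieties.*
2. *If $S$ is affine, or if $n,r\ge4$, then $\mathrm D^b(\mathbf Q)$ has no factorisation by the categories $\mathrm D^b(\mathbf H_\nu)$.*

The non-local cases left open by Theorem C are listed in Section 6.

### 1.3. Curves and 3-folds

For a curve, the decomposition of $\mathrm D^b(\operatorname{Quot}^n(\mathscr E))$ into products of symmetric powers is due to Toda [To1], with a different construction by Marian and Neguț [MN]. It is local in our sense. In dimension three, Pădurariu and Toda [PT] decompose the Donaldson–Thomas category of $\operatorname{Hilb}^n\mathbb A^3$.

Surfaces behave differently because, under Koszul duality, $\mathrm D^b(\mathbf Q)$ sees only an open part of the Quot scheme of the 3-fold $\operatorname{Tot}(K_S)$.

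**Example 1.2.** Take $S=\mathbb A^2$ and $n=r=2$. Over two distinct points of $\mathbb A^3$, the 3-fold Quot scheme has fibre $\mathbb P^1\times\mathbb P^1$. If the two points have the same image in $\mathbb A^2$, only the complement of the diagonal is seen by $\mathbf Q$. This complement is affine, so its derived category is indecomposable.

We prove Theorem A by following a decomposition into such a fibre. In general the fibre is not affine, and we use local cohomology along the missing locus instead.

The deformation and homogeneity arguments of Section 4.1 are periodic versions of those of Kawatani and Okawa [KO]; see also [BOR]. Their indecomposability criteria use sections of the canonical bundle, and do not apply to the Fano fibres occurring here. The splitting of the potential along the eigenvalues of one matrix, in Section 3.2, was used for motivic vanishing cycles in [DR, §4.1]. Theorem B rests on torsion in a Grothendieck group, a type of obstruction that appears for singular surfaces in [KKS].

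### 1.4. Organisation of contents

Section 2 collects facts about local decompositions and matrix factorisations. In Section 3 we pass from $\mathbf Q$ to periodic complexes on an explicit smooth variety. We analyse that variety in Section 4 and deduce Theorem A. Theorems B and C are proved in Section 5.

## 2. Background material

We write $\operatorname{Hom}^*$ for the total graded space of morphisms. In a decomposition $\langle\mathcal C_1,\dots,\mathcal C_m\rangle$ we have $\operatorname{Hom}^*(\mathcal C_j,\mathcal C_i)=0$ for $j>i$. "Generate" means under shifts, cones and direct summands.

### 2.1. Derived Quot schemes

A *derived enhancement* of a scheme $X$ is a derived scheme $\mathcal X$ with classical truncation $X$ and coherent homotopy sheaves. We allow $\mathcal X=X$. The bounded coherent category $\mathrm D^b(\mathcal X)$ has a bounded t-structure with heart $\operatorname{Coh}X$. Hence the objects supported on a closed subset $Z$ have Grothendieck group $G_0(Z)$.

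Let $\mathbf{Coh}^n(S)$ be the derived stack of length $n$ sheaves. The *standard enhancement* $\mathbf Q$ is the locus of surjections in the vector bundle over $\mathbf{Coh}^n(S)$ with fibre $\operatorname{Hom}(\mathscr E,\mathscr F)$ at $\mathscr F$. At a quotient $\mathscr F$ with kernel $\mathscr K$, its tangent complex is $\operatorname{RHom}(\mathscr K,\mathscr F)$. So $\mathbf Q$ is quasi-smooth, and by Serre duality its obstruction space has dimension
$$\dim\operatorname{Ext}^1(\mathscr K,\mathscr F)=\dim\operatorname{Ext}^2(\mathscr F,\mathscr F)=\dim\operatorname{End}(\mathscr F). \tag{2.1}$$

Taking $\mathscr E=\mathscr O_S$ and forming products defines $\mathbf H_\nu$. Its truncation is smooth of dimension $2n$, and its obstruction bundle has rank $n$.

### 2.2. Local decompositions

**Lemma 2.1.** *A local factorisation is a local decomposition, and $\sigma(\Phi_\nu G)=\sigma(G)$ for all $G$.*

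*Proof.* Number the components $\mathcal C_1,\dots,\mathcal C_m$, and let $F\in\langle\mathcal C_i,\dots,\mathcal C_m\rangle$. There is a triangle $F'\to F\to\Phi_iG$ with $F'\in\langle\mathcal C_{i+1},\dots,\mathcal C_m\rangle$. For a closed point $h\in\operatorname{Supp}G$ we have
$$\operatorname{Hom}^*(F,\Phi_i\mathscr O_h)=\operatorname{Hom}^*(G,\mathscr O_h)\ne0 .$$
Since $\Phi_i\mathscr O_h$ is supported over the image of $h$, that image lies in $\sigma(F)$. Thus $\sigma(\Phi_iG)\subset\sigma(G)\subset\sigma(F)$. It follows that $\sigma(F')\subset\sigma(F)$, and we continue with $F'$. Taking $F=\Phi_iG$ gives the last assertion. ∎

**Lemma 2.2.** *Let $\mathrm D^b(\mathbf Q)=\langle\mathcal A,\mathcal B\rangle$ be local, and let $V\subset\Sigma$ be open. The restrictions of $\mathcal A$ and $\mathcal B$ to $\mathbf Q_V$ are semiorthogonal and generate $\mathrm D^b(\mathbf Q_V)$.*

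*Proof.* Up to summands, $\mathrm D^b(\mathbf Q_V)$ is the Verdier quotient of $\mathrm D^b(\mathbf Q)$ by the objects supported over $\Sigma\setminus V$ [Ga, §4.1]. This gives generation.

A morphism from $B\in\mathcal B$ to $A\in\mathcal A$ in the quotient is a roof $B\leftarrow F\to A$ whose left arrow has cone $K$ supported over $\Sigma\setminus V$. The $\mathcal A$-component of $F$ is that of $K[-1]$, so it vanishes over $V$ by locality. Hence $F_{\mathcal B}\to F$ is invertible in the quotient. The composite $F_{\mathcal B}\to F\to A$ is zero. ∎

**Lemma 2.3.** *Let $S$ be affine. Every semiorthogonal decomposition of $\mathrm D^b(\mathbf Q)$ is local. Moreover, if the ring $\operatorname{End}^0(F)$ is commutative, its Krull dimension is at most $\dim\sigma(F)$.*

*Proof.* The ring $\mathscr O(\Sigma)$ is generated by finitely many power sums $\sum_i a(s_i)$ with $a\in\mathscr O(S)$. Each lifts to $\mathbf Q$ as the trace of $a$ on the tautological bundle. So $\mathrm D^b(\mathbf Q)$ is linear over a polynomial ring $P$ surjecting onto $\mathscr O(\Sigma)$.

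An element of $P$ acts nilpotently on $F$ if and only if it vanishes on $\sigma(F)$. Projection functors are $P$-linear, because a morphism extends uniquely to the decomposition triangles. This proves locality.

Since $\pi$ is proper, $\operatorname{End}^0(F)$ is a finite $P$-module. It is supported on $\sigma(F)$, which gives the bound. ∎

### 2.3. Matrix factorisations

Let $W$ be a function on a smooth quasi-projective variety $Y$. We denote by $\operatorname{MF}(Y,W)$ the idempotent completion of the derived category of $\mathbb Z/2$-graded coherent matrix factorisations. We use the following standard facts [LP, Or].

- For every object $F$, the sum $F\oplus F[1]$ has a locally free representative. Vanishing statements may therefore be checked on locally free objects.
- For locally free $F$ and $G$, the space $\operatorname{Hom}^*(F,G)$ is the Čech cohomology of the periodic complex $\mathscr Hom(F,G)$. The cohomology sheaves of this complex are coherent and supported on $\operatorname{crit}(W)$.
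- The category is generated by coherent sheaves on the reduced critical locus in $W^{-1}(0)$.

The *support* of $F$ is the support of the cohomology of $\mathscr Hom(F,F)$. It commutes with étale pullback, and is empty only if $F=0$.

We write $\operatorname{Per}(Y)=\operatorname{MF}(Y,0)$ for the category of periodic complexes. It is generated by the powers of any ample line bundle.

**Theorem 2.4** (Koszul duality [Is, Sh, Hi]; see [To2, Thm. 2.3.3]). *Let $\mathbf Z$ be the derived zero locus of a section $s$ of a vector bundle $\mathscr G$ on a smooth quasi-projective variety $M$. Put $Y=\operatorname{Tot}(\mathscr G^\vee)$ and $W=\langle s,-\rangle$, and grade the fibres with weight $2$. There is an equivalence $\mathrm D^b(\mathbf Z)\simeq\operatorname{MF}^{\mathrm{gr}}(Y,W)$ compatible with restriction to open subsets of $M$.*

Forgetting the grading gives an exact functor $F\mapsto\overline F$ to $\operatorname{MF}(Y,W)$ with
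$$\operatorname{Hom}^*(\overline F,\overline G)=\bigoplus_{k\in\mathbb Z}\operatorname{Hom}(F,G[k]). \tag{2.2}$$

We need Knörrer periodicity in the following form; compare [Hi].

**Lemma 2.5.** *Suppose that $U=\operatorname{crit}(W)$ is smooth of codimension $2d$, with nondegenerate normal Hessian. Let $i\colon N\hookrightarrow Y$ be a smooth closed subvariety of codimension $d$ containing $U$, with $W|_N=0$. Suppose that $N$ is an open neighbourhood of the zero section $U$ in a vector bundle, with projection $p\colon N\to U$. Then*
$$i_*p^*\colon\operatorname{Per}(U)\to\operatorname{MF}(Y,W)$$
*is an equivalence preserving supports.*

*Proof.* Locally $W=\sum a_kb_k$, where $N=\{b=0\}$ and $U=\{a=b=0\}$. Resolving $i_*\mathscr O_N$ by the Koszul factorisation shows that $i^!i_*\mathscr O_N$ is locally the Koszul complex of $a|_N$. Its cohomology is $\mathscr O_U$, generated by the identity. So the unit $G\to Rp_*i^!i_*p^*G$ is a quasi-isomorphism for every vector bundle $G$, and the functor is fully faithful. This holds over every open subset of $U$, so supports are preserved.

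A vector bundle on $U$, viewed as a sheaf on $N$, has a Koszul resolution by bundles pulled back along $p$. Such sheaves generate $\operatorname{MF}(Y,W)$, so the functor is essentially surjective. ∎

**Lemma 2.6.** *Let $T$ be a smooth affine variety and $C$ a periodic complex of flat $\mathscr O(T)$-modules.*

1. *If $C$ is acyclic, it remains so after tensoring with any module.*
2. *If $H^*(C)$ is finitely generated and the fibre of $C$ at a closed point $t$ is acyclic, then $H^*(C)$ vanishes near $t$.*

*Proof.* In (1) the modules of cycles are syzygies of arbitrarily high order. They are flat because $\mathscr O(T)$ has finite global dimension.

For (2), localise at $t$ and take a regular parameter $f$. By induction on the dimension, $C/fC$ is acyclic. So $f$ is bijective on $H^*(C)$, and Nakayama's lemma applies. ∎

In particular, a point lies in the support of an object of $\operatorname{Per}(Y)$ exactly when the fibre there is nonzero.

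## 3. The local model

From now on $n\ge2$, and $\eta\in\Sigma$ is the generic point of the big diagonal.

### 3.1. A neighbourhood of the diagonal

Choose a nonempty affine open $S_0\subset S$ on which $\mathscr E$ is trivial, together with an étale map $u=(u_1,u_2)\colon S_0\to\mathbb A^2$. The cycles on whose support $u$ is injective form an open subset of $\operatorname{Sym}^nS_0$. This subset contains $\eta$ and is étale over $\operatorname{Sym}^n\mathbb A^2$. Fix an affine open neighbourhood $V$ of $\eta$ inside it. The preimage $V'\subset S_0^n$ of $V$ is smooth, affine and irreducible, and
$$V'=(\mathbb A^2)^n\times_{\operatorname{Sym}^n\mathbb A^2}V .$$

Consider the noncommutative Quot scheme
$$M_1=\bigl\{(x,y,v)\in\mathfrak{gl}_n^2\times\operatorname{Hom}(\mathbb C^r,\mathbb C^n)\ :\ \mathbb C\langle x,y\rangle\cdot\operatorname{im}v=\mathbb C^n\bigr\}/\mathrm{GL}_n .$$
It is smooth and quasi-projective, carries a tautological bundle $\mathscr V$ of rank $n$, and maps to $M_0=\mathfrak{gl}_n^2/\!/\mathrm{GL}_n$.

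Diagonal matrices give a closed immersion $\operatorname{Sym}^n\mathbb A^2\subset M_0$. Étale algebras lift along surjections of rings, so $V$ is the restriction of an affine scheme $\widetilde V$ étale over $M_0$. Set $M=M_1\times_{M_0}\widetilde V$.

**Lemma 3.1.** *The derived scheme $\mathbf Q_V$ is the derived zero locus of the section $[x,y]$ of $\mathscr End(\mathscr V)$ on $M$.*

*Proof.* The stack $\mathbf{Coh}^n(\mathbb A^2)$ is the derived commuting stack. Hence the derived zero locus $\mathbf Q_1$ of $[x,y]$ on $M_1$ is the derived Quot scheme of $\mathscr O_{\mathbb A^2}^{\oplus r}$.

Over $V$, the map $u$ identifies the formal neighbourhood of the support of a sheaf with that of its image. So $u_*$ defines an étale map $\mathbf Q_V\to\mathbf Q_1$. The zero locus on $M$ is also étale over $\mathbf Q_1$. Both restrict over $(\mathbf Q_1)_{\rm red}$ to the pullback of $V\to\operatorname{Sym}^n\mathbb A^2$. They agree by the topological invariance of the étale site. ∎

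Theorem 2.4 now applies to $\mathbf Q_V$, with
$$Y=\operatorname{Tot}_M(\mathscr End\,\mathscr V),\qquad W=\operatorname{Tr}\bigl(z[x,y]\bigr),$$
where $z$ is the fibre coordinate. The stability condition defining $Y$ involves $x$ and $y$ but not $z$.

### 3.2. Separating eigenvalues

Put $X=(\mathbb P^{r-1})^n$. Write points of $V'\times\mathbb A^n$ as $(s,c)$, and consider the affine open subsets
$$T_x=\{\text{the }u_1(s_i)\text{ are distinct}\},\qquad T_z=\{\text{the }c_i\text{ are distinct}\}.$$
For $w\in\{x,z\}$, let $U_w\subset T_w\times X$ be the open set of $(s,c,\ell_1,\dots,\ell_n)$ such that
$$\text{for each }p\in S_0,\text{ the lines }\ell_i\text{ with }s_i=p\text{ are linearly independent.} \tag{3.1}$$
Thus $U_x=T_x\times X$. The fibre of $U_z$ is smaller than $X$ when two of the $s_i$ coincide.

**Proposition 3.2.** *For $w\in\{x,z\}$ there are exact functors $\Psi_w\colon\mathrm D^b(\mathbf Q_V)\to\operatorname{Per}(U_w)$ with the following properties.*

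1. *If $\operatorname{Hom}^*(F,G)=0$, then $\operatorname{Hom}^*(\Psi_wF,\Psi_wG)=0$.*
2. *The image of $\Psi_w$ generates $\operatorname{Per}(U_w)$.*
3. *The supports of $\Psi_xF$ and $\Psi_zF$ agree over $T_x\cap T_z$.*
4. *If $\Psi_xF=0$, then $F$ vanishes over a nonempty open subset of $V$.*

*Proof.* Let $Y_w\to Y$ be the étale map obtained by requiring $w$ to have distinct eigenvalues and ordering them. Its points are tuples $(x,y,z,v)$ with $w$ diagonal, modulo the diagonal torus, together with a lift to $\widetilde V$. For $w=z$ we have
$$W=\sum_{i\ne j}(z_{ii}-z_{jj})\,x_{ij}\,y_{ji},$$
and cyclic symmetry gives the same shape for $w=x$. So $W$ is a nondegenerate quadratic form in the off-diagonal entries, and its critical locus is the locus where all three matrices are diagonal.

For diagonal $x$ and $y$, the image of $v$ generates $\mathbb C^n$ exactly when the rows of $v$ belonging to each joint eigenvalue are linearly independent. As $u$ is injective on supports, this is condition (3.1). The critical locus is therefore $U_w$.

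Let $N\subset Y_w$ be the locus where all three matrices are upper triangular. Then $W|_N=0$. Remove from $Y_w$ the closed subset of $N$ on which the diagonal part is unstable; this subset is disjoint from $U_w$. Passing to diagonal parts does not change the image in $M_0$. It therefore defines $p\colon N\to U_w$, and exhibits $N$ as an open subset of the bundle of strictly upper triangular entries. Lemma 2.5 gives
$$\operatorname{MF}(Y_w,W)\simeq\operatorname{Per}(U_w).$$
We let $\Psi_wF$ be the image of the pullback of $\overline F$.

(1) The map $Y_w\to Y$ is a base change of a flat map of affine schemes, namely the map from ordered configurations in $\mathbb A^1$ to $\operatorname{Sym}^n\mathbb A^1$. It preserves the vanishing of $\operatorname{Hom}^*$, as does removing a closed subset disjoint from the critical locus. Now use (2.2).

(2) Let $\widetilde Y\to Y$ parameterise complete flags in $\mathscr V$ preserved by $x,y,z$. The variety $\widetilde Y$ is smooth and proper over $Y$, and $W$ pulls back to zero on it. So the direct image of $(\det\mathscr V)^k$ is a graded matrix factorisation, and comes from $\mathrm D^b(\mathbf Q_V)$.

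Over $Y_w$, the variety $\widetilde Y$ is a disjoint union of $n!$ pieces indexed by the coordinate flags, and one of them is $N$. Hence $(\det\mathscr V)^k|_{U_w}=\mathscr O(k,\dots,k)$ is a summand of an object in the image of $\Psi_w$. These line bundles generate.

(3) Both supports are the preimage of $\operatorname{Supp}\overline F$.

(4) If $\Psi_xF=0$, then $\overline F$ vanishes on the open set where $x$ has distinct eigenvalues. By Theorem 2.4 and (2.2), so does $F$. ∎

## 4. Decompositions over the configuration space

Let $T$ be a smooth irreducible affine variety and $U\subset T\times X$ an open subset. If two classes of objects of $\operatorname{Per}(U)$ are semiorthogonal and jointly generate, then the subcategories they generate form a semiorthogonal decomposition. This uses idempotent completeness.

The category $\operatorname{Per}(U)$ is generated by the pullback of the Beilinson generator
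$$\mathscr G_X=\bigoplus_{0\le a_i<r}\mathscr O(a_1,\dots,a_n).$$
Each part of a decomposition is generated by the corresponding component of this object.

### 4.1. Away from the diagonals

**Lemma 4.1.** *A decomposition $\operatorname{Per}(U)=\langle\mathcal A,\mathcal B\rangle$ induces, by pullback, a decomposition of $\operatorname{Per}(U\times_TT')$ for every morphism $T'\to T$ of smooth affine varieties.*

*Proof.* The pullbacks generate because $\mathscr G_X$ does. For $A\in\mathcal A$ and $B\in\mathcal B$, the Čech complex of $\mathscr Hom(B,A)$ is an acyclic complex of flat $\mathscr O(T)$-modules. Apply Lemma 2.6(1). ∎

Let $T^\circ\subset T$ be the open set over which the fibre of $U$ is all of $X$, and assume it is nonempty. Each closed point $t\in T^\circ$ gives a decomposition $\operatorname{Per}(X)=\langle\mathcal A_t,\mathcal B_t\rangle$.

**Lemma 4.2.** *This decomposition is independent of $t$. Over a neighbourhood of $t$, the restrictions of $\mathcal A$ and $\mathcal B$ generate the same subcategories as the pullbacks from $X$ of $\mathcal A_t$ and $\mathcal B_t$.*

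*Proof.* Shrink $T$ so that $U=T\times X$. Let $A,B$ be generators of $\mathcal A,\mathcal B$, and let $A',B'$ be the constant extensions of their fibres at $t$.

The $\mathscr O(T)$-modules $\operatorname{Hom}^*(B,A')$ and $\operatorname{Hom}^*(B',A)$ are finitely generated, since $X$ is projective. The complexes computing them have acyclic fibres at $t$. By Lemma 2.6(2) both modules vanish after shrinking $T$. Then $A'\in\mathcal A$ and $B'\in\mathcal B$.

As $A'\oplus B'$ generates $\operatorname{Per}(T\times X)$, these objects generate $\mathcal A$ and $\mathcal B$. The fibrewise decomposition is thus locally constant on the connected variety $T^\circ$. ∎

**Corollary 4.3.** *Every decomposition of $\operatorname{Per}(X)$ is preserved by $\mathrm{PGL}_r^n$. The components $A_0,B_0$ of $\mathscr G_X$ satisfy $g^*A_0\cong A_0$ and $g^*B_0\cong B_0$ for all $g\in\mathrm{PGL}_r^n$.*

*Proof.* Pull the decomposition back along the action map $\mathrm{PGL}_r^n\times X\to X$, which differs from the projection by an automorphism. The fibre at $g$ is the translate by $g$, so Lemma 4.2 gives the first claim. The second follows from $g^*\mathscr G_X\cong\mathscr G_X$ and uniqueness of components. ∎

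### 4.2. Crossing a diagonal

Assume $r\ge2$. Fix a decomposition $\operatorname{Per}(U_z)=\langle\mathcal A,\mathcal B\rangle$. Let $\langle\mathcal A_0,\mathcal B_0\rangle$ be the decomposition of $\operatorname{Per}(X)$ given by Lemma 4.2, with generators $A_0,B_0$ as in Corollary 4.3. For $i\ne j$ put $\Delta_{ij}=\{\ell_i=\ell_j\}\subset X$.

**Lemma 4.4.** *The local cohomology $H^*_{\Delta_{ij}}(X,B_0^\vee\otimes A_0)$ vanishes.*

*Proof.* Since $\eta\in V$, there is a point of $T_z$ at which $s_i=s_j$ is the only coincidence among the $s_k$. Choose a smooth irreducible affine curve $C\subset T_z$ through it, not contained in any diagonal, and call the point $0$. After shrinking $C$, we may assume that $0$ is cut out by a function $t$, and that the $s_k$ are distinct on $C\setminus0$. By (3.1),
$$U_C=(C\times X)\setminus(0\times\Delta_{ij}).$$

Lemma 4.1 gives a decomposition $\langle\mathcal A_C,\mathcal B_C\rangle$ of $\operatorname{Per}(U_C)$. By Lemma 4.2, after deleting finitely many points other than $0$, it restricts to the constant decomposition over $C\setminus0$.

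Morphism spaces over $C\setminus0$ are obtained from those over $C$ by inverting $t$. So the restrictions of objects of $\mathcal A_C$ form a triangulated subcategory, and the constant object $A_0$ is a summand of the restriction of some $A\in\mathcal A_C$. Clearing denominators, we obtain maps on $U_C$
$$A_0\to A\to A_0,\qquad B_0\to B\to B_0,$$
with $B\in\mathcal B_C$, whose composites are multiplication by a power $t^k$. Since $\operatorname{Hom}^*(B,A)=0$, the function $t^{2k}$ annihilates $\operatorname{Hom}^*_{U_C}(B_0,A_0)$.

Put $D=B_0^\vee\otimes A_0$. Then $H^*(X,D)=0$, so $H^*(C\times X,D)=0$. The long exact sequence of local cohomology and the Künneth formula give
$$\operatorname{Hom}^*_{U_C}(B_0,A_0)\cong H^{*+1}_{0\times\Delta_{ij}}(C\times X,D)\cong H^*_{\Delta_{ij}}(X,D)\otimes\frac{\mathscr O(C)[t^{-1}]}{\mathscr O(C)} .$$
No power of $t$ annihilates the second factor. The first factor must therefore vanish. ∎

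The next lemma is a variant of Hartshorne's finiteness argument for subvarieties with ample normal bundle [Ha].

**Lemma 4.5.** *Let $\delta\subset\mathbb P^{r-1}\times\mathbb P^{r-1}$ be the diagonal. Let $D'$ be a periodic complex on this product with locally free cohomology sheaves. If $H^*_\delta(D')=0$, then $D'=0$.*

*Proof.* The diagonal has codimension $d=r-1\geq1$. Its normal bundle is the tangent bundle $\Theta$ of $\mathbb P^{r-1}$, which is ample.

Let $\mathscr H$ be a nonzero vector bundle. Its local cohomology sheaves along $\delta$ are concentrated in degree $d$. The sheaf in that degree has an exhaustive increasing filtration with quotients
$$\mathscr H|_\delta\otimes\det\Theta\otimes\operatorname{Sym}^k\Theta,\qquad k\ge0 .$$
For large $k$ these have nonzero sections and no higher cohomology. Hence $H^p_\delta(\mathscr H)$ is finite-dimensional for $p\ne d$ and infinite-dimensional for $p=d$.

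The spectral sequence $H^p_\delta(\mathscr H^q(D'))\Rightarrow H^{p+q}_\delta(D')$ has finitely many nonzero columns. Every differential into or out of the column $p=d$ has finite rank. So a nonzero $\mathscr H^q(D')$ would make the abutment infinite-dimensional. ∎

**Proposition 4.6.** *Either $\mathcal A_0=0$ or $\mathcal B_0=0$.*

*Proof.* Fix $i$, and choose $j\ne i$, using $n\ge2$. Let $q\colon X\to\mathbb P^{r-1}\times\mathbb P^{r-1}$ be the projection to these two factors, and put
$$D'=Rq_*(B_0^\vee\otimes A_0).$$
By Corollary 4.3, the cohomology sheaves of $D'$ are isomorphic to their translates under the transitive group $\mathrm{PGL}_r^2$. They are therefore locally free. Lemma 4.4 gives $H^*_\delta(D')=0$, so $D'=0$ by Lemma 4.5.

By the projection formula, $\operatorname{Hom}^*(B_0,A_0\otimes L)=0$ for every line bundle $L$ pulled back from the $i$-th factor. Thus $\mathcal A_0\otimes L\subset\mathcal A_0$. As $i$ was arbitrary, $\mathcal A_0$ is stable under tensoring with all line bundles, and hence with all objects.

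In particular $\operatorname{Hom}^*(B_0,A_0\otimes\mathscr O_p)=0$ for every point $p\in X$. So $A_0$ and $B_0$ have disjoint supports. Each support is $\mathrm{PGL}_r^n$-invariant, so one of them is empty. ∎

For $r=1$ the variety $X$ is a point, and the proposition holds trivially.

### 4.3. Proof of Theorem A

The assertion about affine surfaces is Lemma 2.3. Since $\sigma(\mathscr O_Q)=\Sigma$ and $\Sigma$ is irreducible, at least one component is dominant. If two were dominant, we could group the components into a local decomposition $\langle\mathcal A,\mathcal B\rangle$ with both parts dominant. We show that this is impossible.

By Lemma 2.2 and Proposition 3.2(1),(2), the images of $\mathcal A$ and $\mathcal B$ generate decompositions of $\operatorname{Per}(U_x)$ and of $\operatorname{Per}(U_z)$. Pick a closed point $t\in T_x\cap T_z$.

By Proposition 4.6, one of the two parts, call it $\mathcal C$, has the property that the support of $\Psi_zF$ misses $t\times X$ for all $F\in\mathcal C$. By Proposition 3.2(3), the same holds for $\Psi_xF$. Since $U_x=T_x\times X$, Lemma 4.2 shows that $\Psi_xF$ vanishes on every fibre. So $\Psi_xF=0$ for all $F\in\mathcal C$, and $\mathcal C$ is not dominant by Proposition 3.2(4). ∎

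## 5. The factorisation problem

Throughout this section $n,r\ge2$.

### 5.1. Grothendieck groups at the diagonal

Let $R=\mathscr O_{\Sigma,\eta}$, a normal local ring of dimension $2$. A subscript $R$ denotes base change to $\operatorname{Spec}R$.

**Lemma 5.1.** *Rank and determinant give an isomorphism $G_0(H_{\nu,R})\cong\mathbb Z\oplus\operatorname{Pic}(H_{\nu,R})$. This group is torsion-free.*

*Proof.* The scheme $H=H_{\nu,R}$ is regular, integral and of dimension $2$. For the first claim it suffices, by the codimension filtration, to show that $[\mathscr O_h]=0$ for every closed point $h$.

Choose an integral curve $\Gamma\subset H$ through $h$ which is regular at $h$ and not contained in the fibre over $\eta$. Then $\Gamma$ is finite over $R$, hence affine and semilocal. Some function on $\Gamma$ is a uniformiser at $h$ and a unit at the other closed points. Therefore $[\mathscr O_h]=[\mathscr O_\Gamma]-[\mathscr O_\Gamma]=0$.

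The Hilbert–Chow map is a resolution $H\to(\prod_i\operatorname{Sym}^{n_i}S)_R$ of a semilocal surface with quotient singularities. These are rational, so $H^1(H,\mathscr O)=0$. By [Li, Thm. 12.1], a line bundle of degree zero on every exceptional curve is then trivial locally on the base. A torsion line bundle thus descends to a semilocal ring, and is trivial. ∎

**Proposition 5.2.** *The group $G_0(Q_R)$ has an element of order $2$.*

*Proof.* Shrinking $S$ does not change $Q_R$, so we may assume $\mathscr E=\mathscr O^{\oplus r}$. The first coordinate gives a closed immersion
$$j\colon H=(\operatorname{Hilb}^nS)_R\hookrightarrow Q_R .$$
Let $\ell\cong\mathbb P^1_{\kappa(\eta)}$ be the exceptional curve of $H$, and let $L$ be the dual of the determinant of the tautological bundle. The discriminant gives $L^2\cong\mathscr O(\ell)$. Put
$$\beta=j_*\bigl([L]-[\mathscr O_H]\bigr).$$
By Lemma 5.1 we have $2\beta=j_*[\mathscr O_\ell]$.

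*The class $\beta$ is nonzero.* Push it forward to $\operatorname{Spec}R$, restrict to $\operatorname{Spec}R\setminus\eta\cong H\setminus\ell$, and take the determinant. The result is $L|_{H\setminus\ell}$. If this were trivial, then $L\cong\mathscr O(k\ell)$ for some $k$, and $(2k-1)\ell$ would be the divisor of a rational function. By normality that function would be a unit of $R$, which is absurd.

*The class $2\beta$ is zero.* The semilocal scheme $(S\times S\times\operatorname{Sym}^{n-2}S)_R$ is finite over $R$. It has a regular closed point $\eta'$, with residue field $\kappa=\kappa(\eta)$, at which the first two coordinates agree. Choose a function which is a regular parameter at $\eta'$ and a unit at the other closed points. Its zero scheme $\Gamma$ is the spectrum of a discrete valuation ring, and is finite over $R$.

Over $\Gamma$ we have two sections $p_1,p_2$ of $S\times\Gamma$ which meet only in the special fibre, at a point $p$. We also have a disjoint étale family $\gamma$ of $n-2$ points. Let
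$$\mathscr K=\mathscr I_{\gamma\cup p_1}\oplus\mathscr O^{\oplus r-1}\subset\mathscr E .$$
An invertible quotient of $p_2^*\mathscr K$ defines a colength one subsheaf of $\mathscr K$, and hence a colength $n$ subsheaf of $\mathscr E$. This gives a proper morphism
$$f\colon\mathbb P(p_2^*\mathscr K)\to Q_R .$$
The special fibre of the source is
$$\mathbb P\bigl(\mathfrak m_p/\mathfrak m_p^2\oplus\kappa^{r-1}\bigr)=\mathbb P^r_\kappa ,$$
and $f$ maps the line $\mathbb P(\mathfrak m_p/\mathfrak m_p^2)$ isomorphically onto $j(\ell)$.

The module $p_2^*\mathscr K$ has rank $r\ge2$ over a discrete valuation ring, so it has a free quotient of rank $2$. This defines a closed subscheme $\mathbb P^1\times\Gamma\subset\mathbb P(p_2^*\mathscr K)$. Its special fibre is a line in $\mathbb P^r_\kappa$. That line is a principal divisor on $\mathbb P^1\times\Gamma$, so its class in $G_0(\mathbb P(p_2^*\mathscr K))$ is zero. All lines in $\mathbb P^r_\kappa$ have the same class. Applying $f_*$ gives $j_*[\mathscr O_\ell]=0$. ∎

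### 5.2. Polynomial rings of endomorphisms

**Lemma 5.3.** *Let $F$ be an object of $\langle\mathcal C_1,\dots,\mathcal C_m\rangle$, with components $F_i$. Every graded subalgebra of $\operatorname{End}^*(F)$ which is a commutative domain embeds in some $\operatorname{End}^*(F_i)$.*

*Proof.* By induction we may take $m=2$, with triangle $F_2\to F\to F_1$. If a homogeneous endomorphism $f$ induces zero on $F_1$, it factors through a shift of $F_2$. If $g$ induces zero on $F_2$, its composite with $F_2\to F$ vanishes. Hence $gf=0$. The kernels of the two maps to $\operatorname{End}^*(F_i)$ have product zero, so one of them meets a domain trivially. ∎

**Lemma 5.4.** *For $G\in\mathrm D^b(\mathbf H_\nu)$, a graded polynomial subalgebra of $\operatorname{End}^*(G)$ has at most $3n$ variables.*

*Proof.* Suppose that a derived scheme is covered by two open sets $O_1,O_2$, and let $Z$ be the complement of $O_1$. An endomorphism $f$ of $G$ vanishing on $O_1$ factors through a shift of $R\Gamma_ZG$. An endomorphism $g$ vanishing on $O_2\supset Z$ has zero composite with $R\Gamma_ZG\to G$. So $gf=0$. By induction on the size of an affine cover, the polynomial algebra embeds in $\operatorname{End}^*(G|_O)$ for some affine open $O$.

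By Gulliksen's finiteness theorem, in the form [AG, Thm. 4.1.8], this algebra is a finite module over the symmetric algebra of the obstruction bundle on $O$, acting centrally. That ring has Krull dimension $2n+n$. So $\operatorname{End}^*(G|_O)$ has Gelfand–Kirillov dimension at most $3n$. ∎

### 5.3. Proof of Theorems B and C

*Proof of Theorem B.* Suppose that a local factorisation exists. By Lemma 2.1 it restricts to the subcategories of objects supported over any closed subset $Z\subset\Sigma$. This gives isomorphisms
$$G_0(Q_Z)\cong\bigoplus_\nu G_0(H_{\nu,Z})$$
compatible with inclusions of closed subsets. Take $Z=\Sigma$ and divide by the images of these groups for all closed subsets not containing $\eta$. The localisation sequence gives
$$G_0(Q_R)\cong\bigoplus_\nu G_0(H_{\nu,R}).$$
The right side is torsion-free by Lemma 5.1. The left side is not, by Proposition 5.2. ∎

*Proof of Theorem C.* (1) For $n,r\ge2$ the scheme $Q$ has a singular closed point $q$; see [JKMRS, §3.1]. The algebra $\operatorname{End}^*(\mathscr O_q)$ is the enveloping algebra of the homotopy Lie algebra of $\mathscr O_{Q,q}$. The degree $2$ part of this Lie algebra vanishes only for regular rings [Av, §§7.3, 10.2]. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{End}^*(\mathscr O_q)$ contains a polynomial ring on a generator of degree $2$.

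On a smooth variety, $\operatorname{End}^*(G)$ is bounded in degree for every $G$. Lemma 5.3 now excludes the decomposition.

(2) Suppose first that $S$ is affine, and apply $\Phi_\nu$ to the classical structure sheaf $\mathscr O_{H_\nu}$. The resulting object has degree zero endomorphism ring $H^0(H_\nu,\mathscr O)$, which has Krull dimension $2n$. By Lemma 2.3, every component of the factorisation is dominant. There are at least two components, contradicting Theorem A.

Now let $S$ be arbitrary and $n,r\ge4$. Write $n=ar+b$ with $0\le b<r$. Using a smooth curve germ with coordinate $t$, choose a quotient $q$ of $\mathscr E$ isomorphic to
$$\mathscr F=\bigl(\mathbb C[t]/t^a\bigr)^{\oplus r-b}\oplus\bigl(\mathbb C[t]/t^{a+1}\bigr)^{\oplus b}.$$
By (2.1), the obstruction space at $q$ has dimension $e=ar^2+b^2$.

On $\mathbf Q$, the algebra $\operatorname{End}^*(\mathscr O_q)$ is the enveloping algebra of the graded Lie algebra $H^*(T_q\mathbf Q[-1])$. The obstruction space is its degree $2$ part, which is central for degree reasons. So $\operatorname{End}^*(\mathscr O_q)$ contains a polynomial ring in $e$ variables. If a factorisation existed, Lemmas 5.3 and 5.4 would give $e\le3n$. However,
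$$e-3n=ar(r-3)+b(b-3).$$
If $a=0$, then $b=n\ge4$ and this is positive. If $a\ge1$, it is at least $4-2>0$. ∎

## 6. Further directions

### 6.1. Components supported on the diagonals

Theorem A does not exclude nonzero components supported over a proper closed subset of $\Sigma$. Components supported on diagonals do occur in the 3-fold decomposition of [PT].

**Question 6.1.** For $S=\mathbb A^2$ and $n\ge2$, is $\mathrm D^b(\mathbf Q)$ semiorthogonally indecomposable?

### 6.2. Non-local equivalences

Theorem B settles the existence of local factorisations in every case. Without locality, we have not ruled out a factorisation for the standard enhancements when $S$ is not affine and $\min(n,r)\le3$. Nor have we ruled one out for arbitrary choices of enhancements. By Theorem B, any such factorisation would have to involve a functor that enlarges or moves supports in $\operatorname{Sym}^nS$.
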